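\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inP}{\overset{\P}{\longrightarrow}}
\newcommand{\ks}{k_n^*}

\title{Universality of the AIC and FPE under four moments,
summable dependence and almost linear model orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibata proved that the AIC and FPE select asymptotically efficient
autoregressive predictors for Gaussian processes. Jirak and K\"ostenberger
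extended this to nonlinear processes, in the form of sharp oracle
inequalities. They require $q>8$ moments, physical dependence coefficients
with $\sum_l l^{5/2}\delta_q(l)<\infty$, and candidate orders below
$\sqrt n$. We show that efficiency holds with four moments,
$\sum_l\delta_4(l)<\infty$, and candidate orders up to $o(n/\log^2n)$, for
the same unregularized estimators. This follows from a finite sample oracle
inequality, which also gives better exponents under the earlier assumptions.
Counterexamples show that the moment and dependence conditions are sharp, and
that the range of orders in our uniform risk approximation is optimal up to
the factor $\log^2n$.
\end{abstract}

\section{Introduction}

Suppose we forecast a time series from $X_1,\dots,X_n$ by fitting an
autoregression. How many lags should we use? The standard answers are Akaike's
FPE \cite{akaike69} and AIC \cite{akaike74}. Their theoretical justification
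is due to Shibata \cite{shibata}. For a Gaussian AR$(\infty)$ process with
summable coefficients and candidate orders $k\le K_n=o(\sqrt n)$, he showed
that both criteria are \emph{asymptotically efficient}:
\begin{equation}\label{eq:informal}
\frac{\text{excess prediction risk of the selected order}}
{\text{excess prediction risk of the best order}}\ \inP\ 1 .
\end{equation}
Normality was later replaced by moment conditions on i.i.d.\ innovations
\cite{kara,leekara}. Ing and Wei \cite{ingwei} treated the prediction of the
observed path itself, again for independent innovations. For finitely many
candidate models with conditionally heteroscedastic errors, see \cite{hiy}.

The closest predecessor of this paper is the work of Jirak and K\"ostenberger
\cite{jk}, who removed the independence of the innovations. They measure
dependence by Wu's coefficients $\delta_q(l)$ \cite{wu05}, and deduce
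\eqref{eq:informal} from a sharp oracle inequality. This generality has a
price. They need more than eight moments and
$\sum_l l^{5/2}\delta_q(l)<\infty$, so their theorem does not contain
Shibata's. Their simulations indicate that less decay may suffice for some
processes. They also retain the restriction $K_n=o(\sqrt n)$, as do all
efficiency results for autoregressions known to us, and suggest that it might
be relaxed for regularized estimators. This raises the following question.

\begin{question}\label{Q}
\emph{How many moments and how much decay of dependence does the universality
of the AIC and FPE require, and how large may the candidate orders be?}
\end{question}

Our answer is the last line of the following table.
\begin{center}
\begin{tabular}{llll}
\toprule
 & moments & dependence & maximal order\\
\midrule
\cite{shibata} & Gaussian & linear, summable coefficients & $o(\sqrt n)$\\
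\cite{jk} & $q>8$ & $\sum_l l^{5/2}\delta_q(l)<\infty$ & $o(\sqrt n)$\\
this paper & $q=4$ & $\sum_l\delta_4(l)<\infty$ & $o(n/\log^2n)$\\
\bottomrule
\end{tabular}
\end{center}
The oracle inequality can fail for every $q<4$, and it can fail when
$\delta_q(l)=O(1/l)$ for all $q$. The uniform approximation of the risk behind
it can fail as soon as $K_n\ne o(n)$. As far as we know, our range of orders is
new even for Gaussian processes. It also matters for the risk: stopping at
$\sqrt n$ can cost a power of $n$, see Section~\ref{sec:large}.

We keep Shibata's decomposition of the risk, but control its terms in a
different way. First, the sample covariance matrix is estimated in the operator
norm rather than the Frobenius norm, which removes the barrier at $\sqrt n$.
Second, the leading term of the risk is a quartic polynomial in the data, which
is expanded term by term in \cite{jk}. We instead apply an Efron--Stein
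inequality to its square root. This halves the number of moments, and gives
polynomially small fluctuations with no rate of decay for $\delta_q(l)$.

Section~\ref{sec:main} contains the setting and the results, and
Section~\ref{sec:examples} gives examples. All proofs are in
Section~\ref{sec:proofs}.

\section{Notation and main results}\label{sec:main}

We write $|v|$ for the Euclidean norm, and $\|A\|$ and $\|A\|_F$ for the
operator and Frobenius norms. For a random scalar, vector or matrix $Z$, the
symbol $\|Z\|_p$ denotes the $L^p$ norm of $|Z|$ or $\|Z\|$. Vectors in $\R^k$
are padded with zeros when needed. Constants in $\lesssim$, $\asymp$ and
$O(\cdot)$ may depend on the process and on fixed exponents such as $q$. They
never depend on $n$, on the model orders, or on the accuracy $\eta$ below.

\subsection{Preliminaries}

Let $(\varepsilon_t)_{t\in\Z}$ be i.i.d.\ with values in a measurable space. We
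call a process $U$ \emph{causal} if it is centered and
$U_t=g_t(\varepsilon_t,\varepsilon_{t-1},\dots)$ for measurable maps $g_t$.
Given a function $Z$ of $(\varepsilon_t)$, let $Z^{(s)}$ be the result of
replacing $\varepsilon_s$ by an independent copy $\varepsilon_s'$, and put
$\partial_sZ=Z^{(s)}-Z$. The physical dependence coefficients \cite{wu05} and
their weighted sums are
\[
\delta_q^U(l)=\sup_{t\in\Z}\|\partial_{t-l}U_t\|_q,\qquad
D_q^U(\alpha)=\sum_{l\ge0}(1+l)^\alpha\delta_q^U(l),\qquad D_q^U=D_q^U(0).
\]
Note that $\delta_q^U(l)=0$ for $l<0$.

Let $X$ be causal and weakly stationary, with autocovariance function
$\gamma_X$ and spectral density $f_X$. Put
$x_t(k)=(X_{t-1},\dots,X_{t-k})^\top$ and $R(k)=\E\,x_t(k)x_t(k)^\top$. The
errors of the best linear predictors from $k$ lags and from the whole past are
\[
e_{t,k}=X_t+\langle a(k),x_t(k)\rangle,\qquad
e_t=X_t+\sum_{j\ge1}a_jX_{t-j},
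\]
and $\sigma^2=\E e_t^2$. With respect to the norm
$\|v\|_R^2=\sum_{i,j}v_iv_j\gamma_X(i-j)$, the vector $a(k)$ is the orthogonal
projection of $a=(a_j)_{j\ge1}$ onto $\R^k$. Hence the bias
$b_k=\|a-a(k)\|_R^2$ satisfies
\begin{equation}\label{eq:pyth}
\E e_{t,k}^2=\sigma^2+b_k,\qquad \|a(k)-a(k')\|_R^2=b_k-b_{k'}\quad(k\le k').
\end{equation}

Fix a maximal order $1\le K_n\le n/2$, and let $N=n-K_n$ and
$I=\{K_n+1,\dots,n\}$. We use the estimators of \cite{shibata,jk}. For
$k\le K_n$, let $\hat a(k)$ be a minimizer and $\hat\sigma_k^2$ the minimum of
\[
v\mapsto\frac1N\sum_{t\in I}\big(X_t+\langle v,x_t(k)\rangle\big)^2,\quad
v\in\R^k,\qquad\text{and let}\quad
\hat R(k)=\frac1N\sum_{t\in I}x_t(k)x_t(k)^\top.
\]
If $\hat a(k)$ is used to predict an independent copy of $X$, the conditional
mean squared error exceeds $\sigma^2$ by
\[
Q_n(k)=\|\hat a(k)-a\|_R^2=\|\hat a(k)-a(k)\|_R^2+b_k .
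\]

\subsection{Oracle inequalities, efficiency and assumptions}

Shibata's deterministic proxy for $Q_n(k)$ is $L_n(k)=\sigma^2k/N+b_k$. Let
$\ks$ minimize $L_n$ over $\{1,\dots,K_n\}$. Then
\begin{equation}\label{eq:Llower}
NL_n(k)\ge\sigma^2(k\vee\ks),\qquad 1\le k\le K_n.
\end{equation}
A random order $\hat k_n$ is \emph{asymptotically efficient} if
$Q_n(\hat k_n)/L_n(\ks)\to1$ in probability. In the terminology of \cite{jk},
it satisfies a \emph{sharp oracle inequality} if there are $C,\gamma>0$ and
$\eta_n\to0$ such that $|Q_n(\hat k_n)-L_n(\ks)|\le C\eta_nL_n(\ks)$ with
probability at least $1-C(\ks)^{-\gamma}$.

\begin{ass}\label{ass:G}\leavevmode
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} $b_k>0$ for all $k$, that is, $X$ is not an autoregression of
finite order.
\item\label{G2} $\inf f_X>0$.
\item\label{G3} $K_n\to\infty$ and $K_n=o(n/\log^2n)$.
\end{enumerate}
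\end{ass}

\begin{ass}\label{ass:I}
$X$ is causal and weakly stationary, and $D_q^X<\infty$ for some $q\ge4$.
\end{ass}

Conditions \ref{G1} and \ref{G2} are those of \cite{jk}. Condition \ref{G3}
replaces their $K_n^{2+\kappa}=O(n)$, and Assumption~\ref{ass:I} replaces their
$D_q^X(5/2)<\infty$ with $q>8$.

\subsection{Main results}

Our bounds involve
\[
r_n=\sqrt{K_n/n}\,\log(2K_n),\qquad
\pi_n(\eta)=\eta^{-1-q/2}(\ks)^{-(q-2)/4}+(r_n/\eta)^{q/2},
\]
and the modulus
\[
\omega(k)=\inf_{m\ge1}\Big\{\frac mk+d^X(m)+d^e(m)\Big\},\qquad
d^U(m)=\sum_{l\ge0}\min\Big\{\delta_4^U(l),\sum_{j\ge m}\delta_4^U(j)\Big\}.
\]
By Lemma~\ref{lem:ar} below, $\omega(k)$ decreases to zero. The first result
approximates the risk at all orders simultaneously.

\begin{theorem}\label{thm:main}
Suppose that \ref{G2} and Assumption~\ref{ass:I} hold. There is a constant
$C\ge1$ such that for all $n$, all $K_n\le n/2$ and all
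$\omega(\ks)\le\eta\le1/C$, with probability at least $1-C\pi_n(\eta)$,
\[
|Q_n(k)-L_n(k)|\le C\eta L_n(k),\qquad 1\le k\le K_n .
\]
\end{theorem}

We turn to order selection over $\{1,\dots,K_n\}$. The AIC minimizes
$n\log\hat\sigma_k^2+2k$, and the FPE minimizes $\hat\sigma_k^2(n+k)/(n-k)$.
Following \cite{shibata,jk}, we view both as members of the family
$S_n^\rho(k)=(N+2k+\rho(k))\hat\sigma_k^2$. The perturbation $\rho$ may be
random, and is required to satisfy
\begin{equation}\label{eq:rho}
|\rho(\ks)|\le\eta N,\qquad
|\rho(k)-\rho(\ks)|\le\eta NL_n(k),\quad 1\le k\le K_n .
\end{equation}

\begin{theorem}[Universality]\label{thm:select}
The constant in Theorem~\ref{thm:main} can be chosen so that, under the same
conditions, the following holds with probability at least $1-C\pi_n(\eta)$. If
$\hat k_n$ is selected by the AIC or the FPE, or minimizes $S_n^\rho$ for some
$\rho$ satisfying \eqref{eq:rho}, then
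\[
|Q_n(\hat k_n)-L_n(\ks)|\le C\eta L_n(\ks).
\]
\end{theorem}

Together, these theorems give the positive part of the answer to
Question~\ref{Q}.

\begin{corollary}\label{cor:eff}
Under Assumptions~\ref{ass:G} and \ref{ass:I},
\begin{equation}\label{eq:unif}
\max_{1\le k\le K_n}\Big|\frac{Q_n(k)}{L_n(k)}-1\Big|\inP0 .
\end{equation}
In particular, every random order $\tilde k_n\le K_n$ satisfies
$Q_n(\tilde k_n)\ge(1-o_\P(1))L_n(\ks)$. The AIC and FPE are asymptotically
efficient. If $K_n=O(n^{1-\kappa})$ for some $\kappa>0$, they satisfy a sharp
oracle inequality.
\end{corollary}

Any polynomial weight on the dependence coefficients yields polynomial
accuracy.

\begin{corollary}\label{cor:rate}
Suppose that \ref{G2} and Assumption~\ref{ass:I} hold, that
$D_4^X(\alpha)<\infty$, and that $r_n=O(K_n^{-\nu})$, where $\alpha,\nu>0$. Let
$c>0$ and
\begin{gather*}
0<\delta<\min\Big\{\frac12-\frac2{q+2},\ \frac{\alpha^2}{1+\alpha+\alpha^2},\
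\nu\Big\},\\
\gamma=\min\Big\{\frac{q-2}4-\frac{(q+2)\delta}2,\ \frac{q(\nu-\delta)}2\Big\}.
\end{gather*}
Then, with probability at least $1-O((\ks)^{-\gamma})$, the conclusions of
Theorems~\ref{thm:main} and \ref{thm:select} hold with
$C\eta=c(\ks)^{-\delta}$.
\end{corollary}

\begin{remark}
The main theorem of \cite{jk} gives the bound of Theorem~\ref{thm:main} with
relative error $c(\ks)^{-\delta}$, for
\[
\delta<\min\Big\{\frac14-\frac2q,\ \frac\kappa8\Big\},\qquad
\gamma=\min\Big\{\frac q8-1-\frac{q\delta}2,\ \frac{q\delta}2\Big\}.
\]
Under its assumptions, Corollary~\ref{cor:rate} applies with $\alpha=5/2$ and
$\nu=1/2$. It then allows every $\delta<\frac12-\frac2{q+2}$, with
$\gamma=\frac q4-\frac12-\delta-\frac{q\delta}2$. Both the range of $\delta$ and
the exponent $\gamma$ are strictly larger.
\end{remark}

The last result shows that there is little room for weaker assumptions. In all
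three parts, $X$ is causal and strictly stationary. It has the autocovariances
of an invertible MA(1) process, so \ref{G1} and \ref{G2} hold.

\begin{theorem}[Limits of universality]\label{thm:sharp}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $1\le q<4$ there is a process with $D_q^X(\alpha)<\infty$ for
all $\alpha$ such that, for $K_n=\lceil\log^2n\rceil$,
\begin{equation}\label{eq:fail}
\min_{1\le k\le K_n}Q_n(k)\big/L_n(\ks)\inP\infty .
\end{equation}
\item There is a process with all moments finite and $\delta_q^X(l)=O(1/l)$ for
every $q$, such that \eqref{eq:fail} holds for the same $K_n$.
\item If $\limsup_nK_n/n>0$, then \eqref{eq:unif} fails for some Gaussian MA(1)
process.
\end{enumerate}
\end{theorem}

Part (iii) concerns the approximation \eqref{eq:unif}, and does not say that the
AIC is inefficient. We do not know whether \eqref{eq:unif} holds for all
$K_n=o(n)$.

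\section{Examples}\label{sec:examples}

Every process satisfying the dependence condition of \cite{jk} satisfies
Assumption~\ref{ass:I}, and we refer to that paper for a long list of models.
Here we describe three situations that it does not cover.

\subsection{Summable filters}\label{sec:filter}

Let $X_t=\sum_{j\ge0}\psi_jU_{t-j}$, where $U$ is a causal white noise. Then
$D_4^X\le D_4^U\sum_j|\psi_j|$, and \ref{G2} holds if
$\psi(z)=\sum_j\psi_jz^j$ has no zero on the unit circle. For i.i.d.\ $U_t$,
Assumption~\ref{ass:I} thus follows from $U_t\in L^4$ and
$\sum_j|\psi_j|<\infty$. In particular, Corollary~\ref{cor:eff} contains
Shibata's efficiency theorem.

\subsection{GARCH innovations}

Let $U_t=\varepsilon_tV_t$ with
$V_t^2=\mu+\alpha_1V_{t-1}^2+\beta_1U_{t-1}^2$, where the parameters are
positive and $\varepsilon_t$ is centered. Assume the usual fourth moment
condition $\varrho=\|\alpha_1+\beta_1\varepsilon_0^2\|_2<1$. Since
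\[
|\partial_0V_l|^2\le|\partial_0(V_l^2)|
=|\partial_0(V_1^2)|\prod_{j=1}^{l-1}(\alpha_1+\beta_1\varepsilon_j^2),
\]
we have $\delta_4^U(l)\lesssim\varrho^{l/2}$, and Section~\ref{sec:filter}
applies.

The second simulation in \cite{jk} uses standard normal $\varepsilon_t$,
$\alpha_1=\beta_1=1/4$, $\psi_0=1$ and $\psi_j=j^{-p}$ with $p>1$. Here
$\varrho^2=3/8$. We have
$(1-z)\psi(z)=1-\sum_{j\ge2}(\psi_{j-1}-\psi_j)z^j$, with positive weights
summing to one. On the unit circle this vanishes only at $z=1$, and
$\psi(1)>0$, so \ref{G2} holds. Condition \ref{G1} holds because $\gamma_X$ does
not decay geometrically. Hence the AIC is efficient for all $p>1$, as those
simulations suggest. The condition $D_q^X(5/2)<\infty$ would require $p>7/2$.

\subsection{Optimal orders beyond the square root}\label{sec:large}

Let $X$ be a Gaussian autoregression with $a_j=cj^{-\vartheta}$ if $j$ is a
power of two, and $a_j=0$ otherwise. Here $0<\vartheta<1/2$, and $c>0$ is so
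small that $\sum_j|a_j|<1$. Then \ref{G1}, \ref{G2} and Assumption~\ref{ass:I}
hold, and $b_k\asymp\sum_{j>k}a_j^2\asymp k^{-2\vartheta}$. Every order
$k\le\sqrt n$ has $Q_n(k)\ge b_k\gtrsim n^{-\vartheta}$. With
$K_n\asymp n/\log^3n$, Corollary~\ref{cor:eff} shows that the AIC attains the
faster rate $n^{-2\vartheta/(1+2\vartheta)}$, without knowledge of $\vartheta$.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:tools} collects known tools.
Sections~\ref{sec:pf-main}--\ref{sec:pf-sharp} prove the results of
Section~\ref{sec:main}. They rely on four lemmas, which are stated where they
are first needed and proved in Sections~\ref{sec:gram}--\ref{sec:pf-conc}.
Throughout, $K=K_n$.

\subsection{Physical dependence, moment inequalities and autoregression}
\label{sec:tools}

We often use Young's convolution inequality, in the form
\begin{equation}\label{eq:young}
\sum_{s\in\Z}\Big(\sum_t|c_t|\,\delta_q^U(t-s)\Big)^p
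\le(D_q^U)^p\sum_t|c_t|^p,\qquad p\ge1 .
\end{equation}

\begin{lemma}\label{lem:es}
Let $p\ge2$, and let $Z\in L^p$ be a function of $(\varepsilon_t)$. The
following bounds hold with constants depending only on $p$.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is real, then
$\|(Z-\E Z)_+\|_p^2\lesssim\|\sum_s(Z-Z^{(s)})_+^2\|_{p/2}$. Consequently,
\[
\|Z-\E Z\|_p^2\lesssim\Big\|\sum_s(\partial_sZ)^2\Big\|_{p/2}
\le\sum_s\|\partial_sZ\|_p^2 .
\]
\item If $Z$ is a $d\times d$ matrix, then
$\|Z-\E Z\|_p^2\lesssim\log(2d)\sum_s\|\partial_sZ\|_p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For functions of finitely many independent variables, Theorem~2 of \cite{bblm}
gives $\|(Z-\E Z)_+\|_p^2\le3p\|V^+\|_{p/2}$, where $V^+$ is the conditional
expectation of $\sum_s(Z-Z^{(s)})_+^2$ given $(\varepsilon_t)$. Apply this
conditionally on $(\varepsilon_s)_{|s|>M}$, use Jensen's inequality, and let
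$M\to\infty$. Since $\E(Z\mid\varepsilon_s,|s|>M)\to\E Z$ in $L^p$, the first
claim follows. Applying it to $\pm Z$ gives the second.

For (ii), let $|\cdot|_r$ be the Schatten norm of order $r=2+\log d$, so that
$\|A\|\le|A|_r\le3\|A\|$. By Theorem~1 of \cite{bcl},
\[
|A+B|_r^2+|A-B|_r^2\le2|A|_r^2+2(r-1)|B|_r^2 .
\]
For a norm with this property and martingale differences $Y_s$ with filtration
$(\mathcal F_s)$, Theorem~4.1 of \cite{pinelis} states that
\[
\Big\|\Big|\sum_sY_s\Big|_r\Big\|_p\lesssim\Big\|\sup_s|Y_s|_r\Big\|_p
+\sqrt{r-1}\,\Big\|\sum_s\E(|Y_s|_r^2\mid\mathcal F_{s-1})\Big\|_{p/2}^{1/2}.
\]
The right side is $\lesssim(r\sum_s\|Y_s\|_p^2)^{1/2}$. It remains to take
$\mathcal F_s=\sigma(\varepsilon_j,j\le s)$ and
\begin{equation}\label{eq:proj}
Y_s=\E(Z\mid\mathcal F_s)-\E(Z\mid\mathcal F_{s-1})
=-\E(\partial_sZ\mid\mathcal F_s),
\end{equation}
for which $\sum_sY_s=Z-\E Z$ and $\|Y_s\|_p\le\|\partial_sZ\|_p$.
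\end{proof}

Estimates like the next ones are standard, see \cite{wu05,liuwu}. Put
$U_t^{[m]}=\E(U_t\mid\varepsilon_{t-m+1},\dots,\varepsilon_t)$, with
$U_t^{[0]}=0$.

\begin{lemma}\label{lem:forms}
Let $q\ge4$, let $U,V$ be causal, and let $(c_t)$ and $(A_{tu})$ be
deterministic and absolutely summable. With constants depending only on $q$,
\begin{enumerate}[label=(\roman*)]
\item $\|U_t\|_q\le D_q^U$, $\ D_4^{U^{[m]}}\le D_4^U$, and
$D_4^{U-U^{[m]}}\le2d^U(m)$;
\item $\|\sum_tc_tU_t\|_q\lesssim|c|D_q^U$;
\item $\|\sum_{t,u}A_{tu}(U_tV_u-\E U_tV_u)\|_{q/2}\lesssim\|A\|_FD_q^UD_q^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U_t^{[l+1]}-U_t^{[l]}
=-\E(\partial_{t-l}U_t\mid\varepsilon_{t-l},\dots,\varepsilon_t)$. Summing over
$l\ge m$ gives $\|U_t-U_t^{[m]}\|_q\le\sum_{l\ge m}\delta_q^U(l)$. Jensen's
inequality gives $\delta_4^{U^{[m]}}\le\delta_4^U$. These two facts imply (i).
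Part (ii) follows from Lemma~\ref{lem:es}(i) and \eqref{eq:young}. For the sum
$Z$ in (iii),
\[
\partial_sZ=\sum_t\partial_sU_t\sum_uA_{tu}V_u
+\sum_u\partial_sV_u\sum_tA_{tu}U_t^{(s)} .
\]
By H\"older's inequality and (ii),
\[
\|\partial_sZ\|_{q/2}\lesssim D_q^V\sum_t|A_{t\cdot}|\,\delta_q^U(t-s)
+D_q^U\sum_u|A_{\cdot u}|\,\delta_q^V(u-s).
\]
Now use Lemma~\ref{lem:es}(i) and \eqref{eq:young} again.
\end{proof}

\begin{lemma}\label{lem:ar}
Under \ref{G2} and Assumption~\ref{ass:I}, we have $\|v\|_R\asymp|v|$, and $e$
is causal with $D_q^e<\infty$. Moreover, $\omega(k)\downarrow0$ and $k\omega(k)$
is nondecreasing. If $D_4^X(\alpha)<\infty$ with $\alpha>0$, then
$\omega(k)\lesssim k^{-\alpha^2/(1+\alpha+\alpha^2)}$.
\end{lemma}

\begin{proof}
Let $D_4^X(\alpha)<\infty$ with $\alpha\ge0$. Orthogonality of the projections
\eqref{eq:proj} gives $|\gamma_X(h)|\le\sum_l\delta_4^X(l)\delta_4^X(l+h)$, so
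$\sum_{h\ge0}(1+h)^\alpha|\gamma_X(h)|<\infty$. Hence $f_X$ is bounded, and
\ref{G2} yields the equivalence of norms. By Theorem~3.8.4 of
\cite{brillinger}, this summability of $\gamma_X$ and the positivity of $f_X$
imply $\sum_j(1+j)^\alpha|a_j|<\infty$. With $a_0=1$, we have
$\delta_p^e(l)\le\sum_j|a_j|\delta_p^X(l-j)$ for every $p\ge1$. Thus $D_q^e$ and
$D_4^e(\alpha)$ are finite.

For $U\in\{X,e\}$, dominated convergence gives $d^U(m)\to0$, so
$\omega(k)\to0$. Both monotonicity claims are clear from the definition.
Splitting the sum defining $d^U(m)$ at $l=L$ gives
$d^U(m)\lesssim Lm^{-\alpha}+L^{-\alpha}$. With
$L=\lceil m^{\alpha/(1+\alpha)}\rceil$ we get $d^U(m)\lesssim m^{-\beta}$, where
$\beta=\alpha^2/(1+\alpha)$. Finally, take $m=\lceil k^{1/(1+\beta)}\rceil$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

The leading term of $N\|\hat a(k)-a(k)\|_R^2$ is $T_k=|W_k|^2$, where
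\[
W_k=N^{-1/2}R(k)^{-1/2}\sum_{t\in I}e_tx_t(k).
\]
We set $T_0=0$. Since $|W_k|$ is the supremum of
$N^{-1/2}\sum_{t\in I}e_t\langle v,x_t(k)\rangle$ over $v\in\R^k$ with
$\|v\|_R\le1$, the sequence $T_k$ is nondecreasing in $k$. We need three lemmas.
The first does not require stationarity.

\begin{lemma}\label{lem:gram}
Let $q\ge4$, let $U$ be causal, and let $J$ be a set of $M$ consecutive
integers. Put $H=(U_{t-j})_{t\in J,\,1\le j\le d}$ and $\Gamma=H^\top H$. With
constants depending only on $q$,
\[
\|\E\Gamma\|\lesssim M(D_q^U)^2,\qquad
\|\Gamma-\E\Gamma\|_{q/2}\lesssim\sqrt{(M+d)d}\,\log(2d)\,(D_q^U)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:mean}
Under \ref{G2} and Assumption~\ref{ass:I},
$|\E T_k-\sigma^2k|\lesssim k\omega(k)$ for $1\le k\le K$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Suppose that \ref{G2} and Assumption~\ref{ass:I} hold and that $r_n\le1$. For
$1\le k\le K$, $\lambda\ge k$ and $0<\eta\le1$,
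\[
\P(|T_k-\E T_k|>\eta\lambda)\lesssim\eta^{-q/2}\lambda^{-(q-2)/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $r_n\le\eta$, since otherwise $\pi_n(\eta)\ge1$.

\emph{Step I (uniform control of $T_k$).} Define $k_0=0$,
$\lambda_i=k_i\vee\ks$ and $k_{i+1}=K\wedge(k_i+\lceil\eta\lambda_i\rceil)$,
stopping when $K$ is reached. For each $j\ge0$, at most $2+2/\eta$ indices $i$
satisfy $2^j\ks\le\lambda_i<2^{j+1}\ks$. By Lemma~\ref{lem:conc}, we have
$|T_{k_i}-\E T_{k_i}|\le\eta\lambda_i$ for all $i$, outside an event of
probability
\[
\lesssim\eta^{-1-q/2}\sum_{j\ge0}(2^j\ks)^{-(q-2)/4}\lesssim\pi_n(\eta).
\]
Lemmas~\ref{lem:ar} and \ref{lem:mean} give
$|\E T_{k_i}-\sigma^2k_i|\lesssim\lambda_i\omega(\lambda_i)\le\eta\lambda_i$.
If $k_i<k<k_{i+1}$, then $\eta\lambda_i>1$. Hence
$k_{i+1}-k_i\le2\eta\lambda_i$ and $\lambda_{i+1}\le3\lambda_i\le3(k\vee\ks)$.
Since $T_{k_i}\le T_k\le T_{k_{i+1}}$, it follows from \eqref{eq:Llower} that,
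outside the same event,
\begin{equation}\label{eq:T}
|T_k-\sigma^2k|\lesssim\eta(k\vee\ks)\lesssim\eta NL_n(k),\qquad1\le k\le K.
\end{equation}

\emph{Step II (two error terms).} Let
\begin{align*}
\Delta&=\Big\|\frac1N\sum_{t\in I}x_{t+1}(K+1)x_{t+1}(K+1)^\top-R(K+1)\Big\|,\\
\zeta&=\frac1N\sum_{t\in I}(e_{t,K}-e_t)x_t(K).
\end{align*}
Passing to submatrices, $\|\hat R(k)-R(k)\|\le\Delta$ for all $k\le K$.
Lemma~\ref{lem:gram} gives $\|\Delta\|_{q/2}\lesssim r_n$. Each entry $\zeta_j$
has mean zero. It is a bilinear form in $X$ whose coefficient matrix has squared
Frobenius norm $|a(K)-a|^2/N\lesssim b_K/N$. By Lemma~\ref{lem:forms}(iii),
\[
\|\zeta\|_{q/2}^2\le\sum_{j=1}^K\|\zeta_j\|_{q/2}^2\lesssim Kb_K/N
\lesssim r_n^2b_K .
\]
Let $\mathcal A$ be the event on which \eqref{eq:T} holds, $\Delta\le\eta$, and
$|\zeta|\le\eta\sqrt{b_K}$. Step~I and Markov's inequality show that
$\P(\mathcal A^c)\lesssim\pi_n(\eta)$.

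\emph{Step III (the normal equations).} We work on $\mathcal A$. We have
\[
\hat R(k)(\hat a(k)-a(k))=-B_k,\qquad B_k=\frac1N\sum_{t\in I}e_{t,k}x_t(k).
\]
Put $c_k=a(k)-a(K)$. Then $|c_k|^2\lesssim b_k$ by \eqref{eq:pyth}, the first
$k$ entries of $R(K)c_k$ vanish, and
\[
e_{t,k}=e_t+(e_{t,K}-e_t)+\langle c_k,x_t(K)\rangle .
\]
Thus $B_k-N^{-1/2}R(k)^{1/2}W_k$ consists of the first $k$ entries of
$\zeta+(\hat R(K)-R(K))c_k$. Its norm is
$\lesssim\eta\sqrt{b_k}\le\eta\sqrt{L_n(k)}$. By \eqref{eq:T}, the vector
$h_k=R(k)^{-1/2}B_k$ therefore satisfies $|h_k|^2=\sigma^2k/N+O(\eta L_n(k))$.

The matrix $M_k=R(k)^{-1/2}\hat R(k)R(k)^{-1/2}$ has eigenvalues $1+O(\eta)$.
For $C$ large it is invertible, and $R(k)^{1/2}(\hat a(k)-a(k))=-M_k^{-1}h_k$.
Hence
\begin{align}
\|\hat a(k)-a(k)\|_R^2&=h_k^\top M_k^{-2}h_k=\sigma^2k/N+O(\eta L_n(k)),
\label{eq:var}\\
\big|\hat R(k)^{1/2}(\hat a(k)-a(k))\big|^2&=h_k^\top M_k^{-1}h_k
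=\sigma^2k/N+O(\eta L_n(k)).\label{eq:varhat}
\end{align}
Adding $b_k$ to \eqref{eq:var} proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:select} and the corollaries}

One further term has to be controlled, namely
$Z_k=N^{-1}\sum_{t\in I}e_t\langle c_k,x_t(K)\rangle$.

\begin{lemma}\label{lem:cross}
Under \ref{G2} and Assumption~\ref{ass:I}, for every $\eta>0$,
\[
\P\big(|Z_k|>\eta L_n(k)\text{ for some }1\le k\le K\big)
\lesssim\eta^{-q/2}(\ks)^{-(q-2)/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
We follow the scheme of \cite[Section~4]{shibata}. Again we may assume
$r_n\le\eta$, so that $K/N\lesssim\eta$. We work on the part of $\mathcal A$
where $|Z_k|\le\eta L_n(k)$ for all $k$. Let
$s_k^2=N^{-1}\sum_{t\in I}e_{t,k}^2$ and $\tau=s_K^2-b_K$. By \eqref{eq:pyth},
we have $|\tau-\sigma^2|\le\Delta(1+|a(K)|^2)\lesssim\eta$ and
\[
s_k^2=s_K^2+2Z_k+2\langle c_k,\zeta\rangle+\langle c_k,\hat R(K)c_k\rangle
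=\tau+b_k+O(\eta L_n(k)).
\]
The difference $s_k^2-\hat\sigma_k^2$ equals the left side of
\eqref{eq:varhat}. Therefore
\[
\hat\sigma_k^2=\tau+b_k-\sigma^2k/N+O(\eta L_n(k)).
\]
In particular, $\hat\sigma_k^2=\tau+O(L_n(k))=O(1)$. Using
$k/N\lesssim\eta\wedge L_n(k)$ and \eqref{eq:rho}, we obtain
\[
\frac{2k}N\hat\sigma_k^2=\frac{2\sigma^2k}N+O(\eta L_n(k)),\qquad
\frac{\rho(k)}N\hat\sigma_k^2=\frac{\rho(\ks)}N\tau+O(\eta L_n(k)).
\]
Adding up gives
\[
S_n^\rho(k)/N=\tau\big(1+\rho(\ks)/N\big)+(1+O(\eta))L_n(k).
\]
The first term does not depend on $k$. So $S_n^\rho(\hat k_n)\le S_n^\rho(\ks)$
implies $L_n(\ks)\le L_n(\hat k_n)\le(1+O(\eta))L_n(\ks)$, and \eqref{eq:var}
gives the claim.

The AIC corresponds to $N+2k+\rho(k)=N\exp(2k/n)$, and the FPE to
$N+2k+\rho(k)=N(n+k)/(n-k)$. In both cases $|\rho(k)|\le4kK/n$. By
\eqref{eq:Llower}, condition \eqref{eq:rho} holds if
$\eta\ge(4\vee8\sigma^{-2})K/n$. For smaller $\eta$, the quantity $\pi_n(\eta)$
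is bounded below by a positive constant, and there is nothing to prove if $C$
is large.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:eff} and \ref{cor:rate}]
Under \ref{G3}, we have $r_n\to0$ and $b_{\ks}\le L_n(K)\to0$. Hence
$\ks\to\infty$ by \ref{G1}. Take
$\eta_n=\max\{\omega(\ks),(\ks)^{-1/7},r_n^{1/2}\}$. Then $\eta_n\to0$, and
$\pi_n(\eta_n)\le(\ks)^{-1/14}+r_n$ for large $n$. If $K_n=O(n^{1-\kappa})$,
then moreover $r_n=O((\ks)^{-\kappa/4})$. This proves Corollary~\ref{cor:eff}.

For Corollary~\ref{cor:rate}, take $\eta=(c/C)(\ks)^{-\delta}$. Since
$r_n=O((\ks)^{-\nu})$, we have $\pi_n(\eta)=O((\ks)^{-\gamma})$. By
Lemma~\ref{lem:ar}, $\omega(\ks)\le\eta\le1/C$ once $\ks$ exceeds a constant.
For bounded $\ks$ the claim is void.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:pf-sharp}

\begin{proof}[Proof of (i) and (ii)]
Let $X_t=e_t+e_{t-1}/2$, with a white noise $e$ specified below. Then
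$a_j=(-1/2)^j$ and $b_k\asymp4^{-k}$, so $L_n(\ks)\lesssim n^{-1}\log n$. Let
$w$ be the first row of $\hat R(K)$, and let $S=\sum_{t\in I}e_tX_{t-1}$. For
every $k\le K$, the first normal equation reads
\[
\langle w,a(K)-\hat a(k)\rangle=\frac1N\sum_{t\in I}e_{t,K}X_{t-1}
=\frac SN+O_\P(2^{-K}).
\]
The right side does not depend on $k$. Since
$Q_n(k)\ge\|\hat a(k)-a(K)\|_R^2$, we get
\begin{equation}\label{eq:lower}
n|w|\min_{k\le K}Q_n(k)^{1/2}\gtrsim|S|-o_\P(1).
\end{equation}
In both examples $\varepsilon_t=(\xi_t,\chi_t)$ has independent components.

(i) Fix $q\vee2<p<4$ and $1/2<\beta<2/p$. Let $\xi_t$ be a uniform random sign,
let $\P(\chi_t>x)=x^{-p}$ for $x\ge1$, and put
\[
e_t=\xi_tV_t,\qquad V_t=\chi_t+\chi_{t-1}.
\]
Then $X_t\in L^q$ depends on three consecutive inputs, so
$D_q^X(\alpha)<\infty$ for all $\alpha$. The products $e_te_{t-2}$ are
orthogonal and have finite variance. Thus
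\[
S=\sum_{t\in I}\xi_t\xi_{t-1}V_tV_{t-1}+O_\P(\sqrt n).
\]
The signs $\xi_t\xi_{t-1}$ are i.i.d.\ and independent of $V$. Since
$V_tV_{t-1}\ge\chi_{t-1}^2$ and $n^{1-\beta p/2}\to\infty$, the number $m$ of
$t\in I$ with $V_tV_{t-1}\ge n^\beta$ tends to infinity in probability. By the
Littlewood--Offord inequality of Erd\H{o}s \cite{erdos}, given $V$, the last sum
lies in $(-n^\beta,n^\beta)$ with probability at most
$2^{-m}\binom m{\lfloor m/2\rfloor}$. Hence $\P(|S|\ge n^\beta/2)\to1$. As
$|w|\le\operatorname{tr}\hat R(K)=O_\P(\log^2n)$, \eqref{eq:lower} implies
\eqref{eq:fail}.

(ii) Let $\xi_t$ and $\chi_t$ be standard normal, and put
\[
e_t=\xi_t+V_t\xi_{t-1},\qquad V_t=\sum_{l\ge0}\frac{\chi_{t-l}}{l+1}.
\]
Since $\E V_t=0$, this is a white noise, and $\delta_q^X(l)\lesssim1/(l+1)$ for
every $q$. Given $V$, the variables $e_tX_{t-1}$ are $3$-dependent with mean
$V_t$. Thus $S=\sum_{t\in I}V_t+O_\P(\sqrt n)$. The last sum is Gaussian, with
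variance at least $\sum_{j\le N}\log^2j\asymp n\log^2n$. By
Lemma~\ref{lem:es}(i), each entry of $\hat R(K)$ has variance
\[
\lesssim\frac1{n^2}\sum_s\Big(\sum_{t=1}^n\delta_4^X(t-s)\Big)^2
\lesssim\frac{\log^2n}n,
\]
so $|w|=O_\P(1)$. Now \eqref{eq:lower} gives $1/\min_kQ_n(k)=O_\P(n/\log^2n)$,
which implies \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $X_t=\varepsilon_t+\theta\varepsilon_{t-1}$, with standard normal
$\varepsilon_t$ and $0\le\theta\le1/2$. Let $c>0$ be small and
$k=\lfloor cN\rfloor$, and pass to a subsequence along which $k\le K$. In this
proof, implied constants are absolute. For $0\le i,j\le k$, let
$\Xi_{ij}=N^{-1}\sum_{t\in I}(X_{t-i}X_{t-j}-\one\{i=j\})$, and put
\[
Y_r=\sum_{i_1,\dots,i_{r-1}=1}^k\Xi_{i_0i_1}\Xi_{i_1i_2}\cdots\Xi_{i_{r-1}i_r},
\qquad i_0=i_r=0 .
\]
For $y\ge-1$ we have $(1+y)^2(1-2y+3y^2-4y^3)=1-y^4(5+4y)\le1$. Apply this to
the eigenvalues of $\hat R(k)-\mathrm{Id}$, and use
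$\hat R(k)\hat a(k)=-(\Xi_{i0})_{i=1}^k$. This gives
\[
|\hat a(k)|^2\ge\Pi:=Y_2-2Y_3+3Y_4-4Y_5 .
\]

We compute $\E Y_r$ by Wick's formula. The $j$th factor has two slots, with time
indices $t_j-i_{j-1}$ and $t_j-i_j$. A pair of slots has their covariance as its
weight, reduced by $\one\{i_{j-1}=i_j\}$ if both belong to the $j$th factor. The
weight vanishes unless the two time indices differ by at most one. A pairing of
all $2r$ slots arranges the factors into, say, $\ell$ cycles. Fix the difference
within each pair. Given the $i_j$, one $t_j$ per cycle determines the others.
Moreover, each cycle prescribes a signed sum of its steps $h_j=i_j-i_{j-1}$.
This leaves $O(N^\ell k^{r-\ell})$ terms. Hence the pairing contributes
$O(c^{r-\ell})$ to $\E Y_r$, and $\E Y_r$ differs by $O(\theta)$ from its value
at $\theta=0$.

Now let $\theta=0$. Cycles of length one then have weight zero. The relation
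$\sum_jh_j=0$ is an additional, independent constraint unless every pair joins
a first slot to a second slot. All other pairings therefore contribute
$O(1/N)$. The remaining ones correspond to permutations of $\{1,\dots,r\}$
without fixed points, and require that the steps sum to zero over each cycle.
Each admissible choice of the $i_j$ allows $N^\ell(1+O(c))$ choices of the
$t_j$, and exactly $N$ if $r=2$. Up to errors $O(c^3)+o(1)$, we find:
\begin{itemize}
\item $\E Y_2=c$.
\item $\E Y_3=2c^2$, from the two cyclic permutations.
\item $\E Y_4=3c^2/2$. Indeed, $(12)(34)$ requires $i_2=0$, which is excluded;
$(14)(23)$ requires $i_1=i_3$, which has $k^2$ solutions; and $(13)(24)$
requires $i_1+i_3=i_2$, which has $k(k-1)/2$ solutions.
\item $\E Y_5=0$, since $\ell\le2$.
\end{itemize}
Thus, for $\theta=c^3$, we have $\E\Pi=c+c^2/2+O(c^3)+o(1)$.

On polynomials of bounded degree in Gaussian variables, the $L^1$ and $L^2$
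norms are equivalent, with constants depending only on the degree
\cite[Chapter~5]{janson}. For $Y=\Pi-\E\Pi$ this gives
\[
\|Y\|_2\lesssim\|Y\|_1=2\E Y_+\le2\|Y\|_2\,\P(Y\ge0)^{1/2}.
\]
So $\Pi\ge\E\Pi$ with probability bounded away from zero. Since $|a|\le2\theta$,
we have $Q_n(k)^{1/2}\ge(1-\theta)(|\hat a(k)|-2\theta)$. On this event,
therefore, $Q_n(k)\ge c+c^2/2-O(c^3)-o(1)$, whereas $L_n(k)\to c$. For small $c$
this contradicts \eqref{eq:unif}.
\end{proof}

\subsection{Gram matrices of weakly dependent processes}\label{sec:gram}

Pinelis' inequality was combined with physical dependence by Zhang and Wu
\cite{zhangwu}, for the maximum norm. We apply the matrix version,
Lemma~\ref{lem:es}(ii), twice. The first application gives the order
$\sqrt{d\log d}$ known for random Toeplitz and Hankel matrices with independent
entries \cite{meckes}.

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
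The bound on $\E\Gamma$ follows from Lemma~\ref{lem:forms}(ii). Write
$H=\sum_uU_uE_u$, where $E_u=(\one\{t-j=u\})_{t\in J,\,1\le j\le d}$. Fewer than
$M+d$ of these matrices are nonzero, and sums over $u$ below run over these. We
have $\|E_u\|\le1$, and $E_u^\top E_v=0$ if $|u-v|\ge d$. Hence
\[
E_u^\top H=\sum_{v:\,|v-u|<d}U_vE_u^\top E_v
\]
is a centered $d\times d$ matrix. By Lemma~\ref{lem:es}(ii) and
\eqref{eq:young},
\[
\|E_u^\top H\|_q^2\lesssim\log(2d)\sum_s
\Big(\sum_{v:\,|v-u|<d}\delta_q^U(v-s)\Big)^2\le2d\log(2d)(D_q^U)^2 .
\]
Next,
\[
\partial_s\Gamma=(\partial_sH)^\top H+(H^{(s)})^\top\partial_sH
=\sum_u\partial_sU_u\big(E_u^\top H+(E_u^\top H^{(s)})^\top\big).
\]
Since $H^{(s)}$ has the law of $H$, H\"older's inequality gives
\[
\|\partial_s\Gamma\|_{q/2}\lesssim\sqrt{d\log(2d)}\,D_q^U\sum_u\delta_q^U(u-s).
\]
Lemma~\ref{lem:es}(ii) with $p=q/2$ and \eqref{eq:young} complete the proof.
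\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:mean} and \ref{lem:cross}}

The first proof uses $m$-dependent approximation of quadratic forms, as in Liu
and Wu \cite{liuwu}. The underlying effect, that fourth cumulants become
negligible when many lags are summed, is known from portmanteau tests
\cite{shao}.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $v\in\R^k$ with $\|v\|_R=1$. Put $A_{tu}=N^{-1/2}v_{t-u}$ if $t\in I$ and
$1\le t-u\le k$, and $A_{tu}=0$ otherwise. Then $\|A\|_F=|v|\lesssim1$. Let
$Y(v)=\sum_{t,u}A_{tu}e_tX_u$, which has mean zero. For every
$\|\cdot\|_R$-orthonormal basis $v^1,\dots,v^k$ of $\R^k$,
\begin{equation}\label{eq:basis}
T_k=\sum_{i=1}^kY(v^i)^2 .
\end{equation}
For causal processes $U,V,U',V'$, define the multilinear form
\begin{align*}
\mathcal K(U,V,U',V')
&=\sum A_{tu}A_{t'u'}\operatorname{cum}(U_t,V_u,U'_{t'},V'_{u'})\\
&=\operatorname{Cov}\Big(\sum A_{tu}U_tV_u,\sum A_{tu}U'_tV'_u\Big)\\
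&\quad-\sum A_{tu}A_{t'u'}\big(\E U_tU'_{t'}\,\E V_uV'_{u'}
+\E U_tV'_{u'}\,\E V_uU'_{t'}\big).
\end{align*}
The covariance is bounded by Lemma~\ref{lem:forms}(iii). Each of the two
remaining sums is at most $\|A\|_F^2$ times the operator norms of two
cross-covariance matrices, and these are bounded by Lemma~\ref{lem:forms}(ii).
Hence
\begin{equation}\label{eq:cum}
|\mathcal K(U,V,U',V')|\lesssim D_4^UD_4^VD_4^{U'}D_4^{V'}.
\end{equation}
For $(e,X,e,X)$, the first of the two sums equals $\sigma^2\|v\|_R^2=\sigma^2$.
The second vanishes, since a nonzero term would need $t>u\ge t'>u'\ge t$. Thus
\[
\E Y(v)^2=\sigma^2+\mathcal K(e,X,e,X)=\sigma^2+O(1).
\]

Suppose now that the first $3m$ entries of $v$ vanish. If $A_{tu}\ne0$, then
$t-u>3m$, so the ordered time points $t,u,t',u'$ have a gap larger than $m$. The
corresponding values of $e^{[m]}$ and $X^{[m]}$ split into two independent
groups, and their joint cumulant is zero. So
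$\mathcal K(e^{[m]},X^{[m]},e^{[m]},X^{[m]})=0$. Replacing one argument at a
time, \eqref{eq:cum} and Lemma~\ref{lem:forms}(i) give
\[
|\E Y(v)^2-\sigma^2|\lesssim d^X(m)+d^e(m).
\]
The basis in \eqref{eq:basis} can be chosen so that all but at most $3m$ of its
vectors are of this type. Hence
$|\E T_k-\sigma^2k|\lesssim m+k(d^X(m)+d^e(m))$ for every $m\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
We use the dyadic argument of Rademacher and Menshov. Let $p=q/2$. We have
$Z_K=0$ and $\E Z_k=0$. By Lemma~\ref{lem:forms}(iii) and \eqref{eq:pyth},
\begin{equation}\label{eq:incr}
\|Z_k-Z_{k'}\|_p^2\lesssim(b_k-b_{k'})/N,\qquad k\le k'\le K .
\end{equation}
For $\lambda\ge2$, the set
$J_\lambda=\{1\le k\le K\wedge\lambda:\ Nb_k\le\sigma^2\lambda\}$ is an interval
of integers. Suppose it is nonempty, with first element $h$. Then
$\|Z_h\|_p\lesssim\sqrt\lambda/N$. For $k\in J_\lambda$, the difference
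$Z_k-Z_h$ is a sum of increments over blocks $[h+i2^j,h+(i+1)2^j]$ with
endpoints in $J_\lambda$, at most one for each $0\le j\le\log_2\lambda$. For
fixed $j$, \eqref{eq:incr} and $p\ge2$ show that the $p$th absolute moments of
all such increments sum to $\lesssim(b_h/N)^{p/2}\lesssim(\sqrt\lambda/N)^p$.
Hence
\[
\Big\|\max_{k\in J_\lambda}|Z_k|\Big\|_p\lesssim\sqrt\lambda\,\log(\lambda)/N .
\]
By \eqref{eq:Llower}, every $k\le K$ satisfies
$\sigma^2\lambda/2\le NL_n(k)<\sigma^2\lambda$ for some $\lambda=2^i\ks$ with
$i\ge1$, and then $k\in J_\lambda$. By Markov's inequality, the probability in
the lemma is
\[
\lesssim\eta^{-q/2}\sum_{i\ge1}(2^i\ks)^{-q/4}\log^{q/2}(2^i\ks)
\lesssim\eta^{-q/2}(\ks)^{-(q-2)/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:conc}}\label{sec:pf-conc}

\begin{proof}
Fix $k$ and write $x_t=x_t(k)$ and $W=W_k$. Let $\phi(w)=(k+|w|^2)^{1/2}$ and
$F=\phi(W)$. The main task is to show that
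\begin{equation}\label{eq:goal}
\|F-\E F\|_{q/2}\lesssim k^{1/q}.
\end{equation}
The Lipschitz bound $|\partial_sF|\le|\partial_sW|$ would only give $k^{1/2}$.
We gain because, to first order, $\partial_sF$ involves only the component of
$\partial_sW$ in one direction, and this direction is the same for all $s$.

\emph{Step I (a pathwise form of Young's inequality).} Let $U$ be causal with
$D_q^U\lesssim1$, and put
\[
(G_t^U)^2=\sum_{l:\,\delta_q^U(l)>0}\frac{(\partial_{t-l}U_t)^2}{\delta_q^U(l)}.
\]
The triangle inequality in $L^{q/2}$ gives $\|G_t^U\|_q^2\le D_q^U$. By the
Cauchy--Schwarz inequality with weights $\delta_q^U(t-s)$, almost surely
\begin{equation}\label{eq:path}
\sum_s\Big(\sum_t|c_t||\partial_sU_t|\Big)^2\le D_q^U\sum_tc_t^2(G_t^U)^2 .
\end{equation}
Here the $c_t$ may be random, as long as they do not depend on $s$.

\emph{Step II (truncating lag vectors).} Let $z=(U_t)_{t\in J}$, where $J$ has
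$k$ elements. Put $c=z/|z|$, with $c=0$ if $z=0$. Then
$|z|-|z^{(s)}|\le\sum_{t\in J}|c_t||\partial_sU_t|$. By Lemma~\ref{lem:es}(i)
and \eqref{eq:path},
\[
\big\|(|z|-\E|z|)_+\big\|_q^2\lesssim\Big\|\max_{t\in J}(G_t^U)^2\Big\|_{q/2}
\lesssim k^{2/q}.
\]
Also $\E|z|\le\sqrt kD_q^U$. Let $\bar z$ be the projection of $z$ onto the
centered ball of radius $\sqrt kD_q^U$, and let $\tilde z=z-\bar z$. Then
\begin{equation}\label{eq:trunc}
|\bar z|\lesssim\sqrt k,\qquad\|\tilde z\|_q\lesssim k^{1/q},\qquad
|\langle v,\bar z\rangle|\le|\langle v,z\rangle|\quad\text{for all }v .
\end{equation}
We apply this to $x_t$ for $t\in I$, and to
$y_u=(e_{u+j}\one\{u+j\in I\})_{j=1}^k$ for $1\le u\le n$. Up to the order of
their entries, the $y_u$ are lag vectors of the causal process
$e_t\one\{t\in I\}$, whose dependence coefficients are at most those of $e$.
Since $r_n\le1$, Lemma~\ref{lem:gram} gives
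\begin{equation}\label{eq:gramxy}
\Big\|\frac1N\sum_{t\in I}x_tx_t^\top\Big\|_{q/2}
+\Big\|\frac1N\sum_{u=1}^ny_uy_u^\top\Big\|_{q/2}\lesssim1 .
\end{equation}

\emph{Step III (linearization).} Let
$\Lambda_s=\sum_{t=1}^n(|\partial_se_t|+|\partial_sX_t|)$. By \eqref{eq:young},
\begin{equation}\label{eq:Lambda}
\Big\|\sum_s\Lambda_s^4\Big\|_{q/4}\le\sum_s\|\Lambda_s\|_q^4\lesssim N .
\end{equation}
Expanding the products $e_t^{(s)}X_{t-j}^{(s)}$ gives
\[
\sqrt NR(k)^{1/2}\partial_sW=\sum_{t\in I}(\partial_se_t)x_t
+\sum_{u=1}^n(\partial_sX_u)y_u+\sum_{t\in I}(\partial_se_t)\partial_sx_t .
\]
The last vector has $\ell^1$ norm at most $\Lambda_s^2$. Define
\[
w_s=N^{-1/2}R(k)^{-1/2}\Big(\sum_{t\in I}(\partial_se_t)\bar x_t
+\sum_{u=1}^n(\partial_sX_u)\bar y_u\Big).
\]
Then $|w_s|\lesssim\sqrt{k/N}\,\Lambda_s$ and
\[
\sqrt N|\partial_sW-w_s|\lesssim\sum_{t\in I}|\partial_se_t||\tilde x_t|
+\sum_{u=1}^n|\partial_sX_u||\tilde y_u|+\Lambda_s^2 .
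\]
The gradient of $\phi$ has norm at most $1$, and its Hessian has norm at most
$k^{-1/2}$. Hence
\[
|\partial_sF|\le|\langle\nabla\phi(W),w_s\rangle|+\frac{|w_s|^2}{2\sqrt k}
+|\partial_sW-w_s| .
\]
Put $v=R(k)^{-1/2}\nabla\phi(W)$. This random vector does not depend on $s$, and
$|v|\lesssim1$. Since $k\le N$, we arrive at
\[
\sqrt N|\partial_sF|\lesssim
\sum_{t\in I}|\partial_se_t|\big(|\langle v,\bar x_t\rangle|+|\tilde x_t|\big)
+\sum_{u=1}^n|\partial_sX_u|\big(|\langle v,\bar y_u\rangle|+|\tilde y_u|\big)
+\Lambda_s^2 .
\]

\emph{Step IV (summing over $s$).} By \eqref{eq:path},
\begin{align*}
\sum_s(\partial_sF)^2\lesssim{}&
\frac1N\sum_{t\in I}(G_t^e)^2\big(\langle v,\bar x_t\rangle^2+|\tilde x_t|^2\big)\\
&+\frac1N\sum_{u=1}^n(G_u^X)^2\big(\langle v,\bar y_u\rangle^2+|\tilde y_u|^2\big)
+\frac1N\sum_s\Lambda_s^4 .
\end{align*}
We estimate the right side in $L^{q/4}$, recalling that $q/4\ge1$. The last term
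is $O(1)$ by \eqref{eq:Lambda}. The terms with $\tilde x_t$ and $\tilde y_u$ are
$O(k^{2/q})$ by H\"older's inequality and \eqref{eq:trunc}. Next,
\eqref{eq:trunc} implies
\[
|\langle v,\bar x_t\rangle|^{2q/(q-2)}\lesssim k^{2/(q-2)}\langle v,x_t\rangle^2.
\]
H\"older's inequality for the sum over $t$ then gives, pathwise,
\[
\frac1N\sum_{t\in I}(G_t^e)^2\langle v,\bar x_t\rangle^2\lesssim
k^{2/q}\Big(\frac1N\sum_{t\in I}(G_t^e)^q\Big)^{2/q}
\Big\|\frac1N\sum_{t\in I}x_tx_t^\top\Big\|^{1-2/q}.
\]
Both random factors are bounded in $L^{q/2}$, by Step~I and \eqref{eq:gramxy}.
So this term is $O(k^{2/q})$ in $L^{q/4}$. The same argument applies with
$(G_u^X,y_u)$ in place of $(G_t^e,x_t)$. Thus
$\|\sum_s(\partial_sF)^2\|_{q/4}\lesssim k^{2/q}$, and Lemma~\ref{lem:es}(i)
with $p=q/2$ proves \eqref{eq:goal}.

\emph{Step V (back to $T_k$).} Let $\mu=\|F\|_2=(k+\E T_k)^{1/2}$. By
Lemma~\ref{lem:mean}, $\mu\lesssim\sqrt\lambda$. Since
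$0\le\mu-\E F\le\|F-\E F\|_2$, \eqref{eq:goal} gives
$\|F-\mu\|_{q/2}\lesssim\lambda^{1/q}$. Moreover,
\[
|T_k-\E T_k|=|F^2-\mu^2|\le|F-\mu|\,(2\mu+|F-\mu|).
\]
As $\eta\le1$, the inequality $|T_k-\E T_k|>\eta\lambda$ forces
$|F-\mu|\gtrsim\eta\sqrt\lambda$. By Markov's inequality, this has probability
$\lesssim\eta^{-q/2}\lambda^{1/2-q/4}$.
\end{proof}

\end{document}
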